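# Equivariant models of spherical varieties via Hilbert's Theorem 90

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovoi and Gagliardi determined when a spherical homogeneous space admits an equivariant model over a field of characteristic 0. We give a short proof of their theorem. In the key case of a quasi-split group, we find a Galois-stable conjugate of the spherical subgroup by applying Hilbert's Theorem 90 to one orbit of a Borel subgroup. The same argument recovers their results on colors and on spherical embeddings.

## 1. The theorem

Let $k_0$ be a field of characteristic 0, with algebraic closure $k$ and Galois group $\Gamma$. We identify $k$-varieties with their sets of $k$-points. Let $G$ be a connected reductive $k$-group and $B$ a Borel subgroup. Let $Y=G/H$ be spherical, meaning that $B$ has an open orbit in $Y$. The *invariants* of $Y$ are the following.

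* The lattice $\mathcal X\subset X^*(B)$ of weights of $B$-eigenfunctions in $k(Y)$. The eigenfunction $f_\lambda$ of weight $\lambda$ is unique up to a scalar.
* The cone $\mathcal V\subset\operatorname{Hom}(\mathcal X,\mathbb Q)$ of functionals $\lambda\mapsto v(f_\lambda)$, where $v$ is a $G$-invariant $\mathbb Q$-valued valuation of $k(Y)/k$.
* The multiset of pairs $(\rho(D),\varsigma(D))$, where $D$ runs over the finite set $\mathcal D$ of *colors*, the $B$-stable prime divisors of $Y$. Here $\rho(D)(\lambda)=\operatorname{ord}_D f_\lambda$, and $\varsigma(D)$ is the set of simple roots whose minimal parabolic subgroup moves $D$. In [BG] this multiset is recorded by the sets $\Omega^{(1)},\Omega^{(2)}$ of pairs of multiplicity one and two.

Let $G_0$ be a $k_0$-model of $G$. A *$G_0$-model* of a $G$-variety is a $k_0$-structure on it for which the action of $G_0$ is defined over $k_0$.

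The group $G_0$ is the twist of a quasi-split model $G_q$ by a cocycle $c:\Gamma\to G/Z(G)$. Throughout, $g\mapsto{}^\gamma g$ is the Galois action given by $G_q$, and **we choose $B$ stable under this action**. The resulting action of $\Gamma$ on $X^*(B)$ and on the simple roots is the $*$-action of $G_0$.

Let $\tilde G$ be the simply connected cover of $[G,G]$, with center $\tilde Z$. Lift $c$ to a locally constant map $\tilde c:\Gamma\to\tilde G$. The *Tits class* $t(G_0)\in H^2(k_0,\tilde Z)$ is the class of
$$z_{\gamma,\delta}=\tilde c_\gamma\cdot{}^\gamma\tilde c_\delta\cdot\tilde c_{\gamma\delta}^{-1}.$$
(In [KMRT, §31] and [BG], one twists $G_0$ back to $G_q$ by $c^{-1}$ and inverts the resulting class. The definitions agree, because the coboundary of $\tilde c^{-1}$ for the Galois action of $G_0$ is $z^{-1}$.)

**Theorem 1** (Borovoi–Gagliardi [BG, Theorems 1.10 and 1.13]). *Assume that the $*$-action preserves the invariants of $G/H$.*

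*(a) The subgroup $H$ is conjugate to a $k_0$-subgroup $H_q$ of $G_q$. Thus $G/H$ has a $G_q$-model with a $k_0$-point.*

*(b) For any such $H_q$, let $A_q=N_{G_q}(H_q)/H_q$, and let $\kappa:\tilde Z\to A_q$ be the natural homomorphism. Then $G/H$ has a $G_0$-model if and only if $\kappa_*t(G_0)=1$ in $H^2(k_0,A_q)$.*

### Earlier work

Special cases were proved by Akhiezer and Cupit-Foutou [ACF] for split real groups, by Borovoi [Bo] for spherically closed $H$, and by Moser-Jauslin and Terpereau [MJT] for horospherical $H$ over $\mathbb R$. Snegirov [Sn] used wonderful compactifications to prove the theorem when $k_0$ is a large field and $N_G(H)$ is self-normalizing.

The only proof of the general case that I know is that of [BG]. Its main work is part (a), which occupies Sections 5 and 6 and Appendix A there. That proof proceeds as follows:

1. It passes to a quasi-affine spherical space of a larger group, using Luna's theory of augmentations.
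2. It constructs a $k_0$-structure on the Alexeev–Brion moduli scheme of affine spherical varieties.
3. It applies the theorem of Avdeev and Cupit-Foutou [AvCF] that a certain torus orbit closure in this scheme is smooth.
4. It finds a rational point in that orbit by a theorem of Voskresenskiĭ and Klyachko.
5. It descends the corresponding affine variety, proves that its rational points are dense, and takes a torus quotient of its open orbit.

### What is new

The new contribution is the proof of (a) in Section 3, together with its variant for colors in Section 5. It replaces all five steps by one elementary fixed-point lemma, applied to a set of conjugates of $H$. It needs no moduli scheme, compactification or enlargement of $G$.

The deductions of (b) and of the theorem on embeddings use standard twisting and descent, as in [BG] and [Hu]. We include them in full. No result of [BG] is used.

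## 2. Results used

The proof of Theorem 1 uses two results on spherical varieties. Both concern only the algebraically closed field $k$.

**(L)** (Losev [Lo, Theorem 1].) *Two spherical subgroups of $G$ whose homogeneous spaces have the same invariants are conjugate.*

Put $N=N_G(H)$ and $A=N/H$. Right translation identifies $A$ with $\operatorname{Aut}^G(Y)$. Let
$$\Lambda=\{\lambda\in\mathcal X : f_\lambda\text{ is $A$-invariant}\}.$$

**(K)** (Knop [Kn2, Theorem 5.5 and §6]; stated in this form in the introduction of [Lo].) *The group $A$ is commutative. The primitive elements of $\Lambda$ that are nonpositive on $\mathcal V$ and vanish on a facet of $\mathcal V$ form a basis of $\Lambda$.*

Neither is an additional prerequisite compared with [BG]. The proof there uses (L), and Losev's proof of (L) uses (K). Moreover, (L) is itself a consequence of Theorem 1, as the remark in Section 3 shows.

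We also use two textbook facts.

**Hilbert 90** [Se, II.1.2 and I.2.5]. We have $H^1(k_0,Q)=1$ in each of these cases:

* $Q$ is a torus whose character group has a basis permuted by $\Gamma$. Such a torus is a product of Weil restrictions of $\mathbb G_m$.
* $Q$ is a commutative unipotent group. In characteristic 0 it is isomorphic to $\mathbb G_a^r$.

**Descent** [Se, III.1.3], [BS, 2.12]. If $Y$ is quasi-projective and has a $k_0$-structure $y\mapsto{}^\gamma y$, then all its $k_0$-structures are given by the actions $y\mapsto b_\gamma({}^\gamma y)$, where $b$ runs over the locally constant cocycles $\Gamma\to\operatorname{Aut}(Y)$.

## 3. The quasi-split case

The following lemma is a variant of Rosenlicht's classical argument that homogeneous spaces of split solvable groups have rational points [Ro].

**Lemma 2.** *Let $B$ act transitively on a nonempty set $O$, with Zariski-closed stabilizers $B_x$. Let $\Gamma$ act on $O$ with open stabilizers, in such a way that ${}^\gamma(bx)={}^\gamma b\,{}^\gamma x$. Then the lattice*
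$$M=\{\lambda\in X^*(B):\lambda(B_x)=1\}$$
*is independent of $x$ and is $\Gamma$-stable. If $M$ has a basis permuted by $\Gamma$, then $\Gamma$ has a fixed point in $O$.*

*Proof.* The groups $B_x$ are conjugate in $B$ and are permuted by $\Gamma$. This gives the first assertion.

Let $F_0=B$, let $F_1$ be its unipotent radical, and let $F_{i+1}=[F_i,F_i]$ for $i\ge1$. These groups are defined over $k_0$. We construct a $\Gamma$-stable $F_i$-orbit $O_i$ for each $i$, starting with $O_0=O$. This suffices, since $F_i=1$ for large $i$.

Suppose $O_i$ is given. Since $F_i/F_{i+1}$ is commutative, the closed subgroup $K=(F_i\cap B_x)F_{i+1}$ is normal in $F_i$ and independent of $x\in O_i$. Hence $K$ is $\Gamma$-stable, and $Q=F_i/K$ is a commutative $k_0$-group. It acts simply transitively on the set of $F_{i+1}$-orbits in $O_i$.

For $i=0$, the group $Q$ is the torus with character group $M$. For $i\geq1$, it is unipotent. In both cases $H^1(k_0,Q)=1$.

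Choose an $F_{i+1}$-orbit $o\subset O_i$ and write ${}^\gamma o=q_\gamma o$ with $q_\gamma\in Q$. Then $(q_\gamma)$ is a locally constant cocycle, so $q_\gamma=q\cdot({}^\gamma q)^{-1}$ for some $q\in Q$. The orbit $O_{i+1}=qo$ is $\Gamma$-stable. ∎

**Proof of Theorem 1(a).** Let
$$O=\{H' : H'\text{ is conjugate to }H\text{ and }BH'\text{ is open in }G\}.$$
This is the set of stabilizers in $G$ of the points of the open $B$-orbit in $Y$. So $B$ acts transitively on $O$ by conjugation. Changing the base point of $Y$, we may assume that $H\in O$. The stabilizer of $H$ in $B$ is then $B\cap N$.

*Step 1: $\Gamma$ acts on $O$.* An element $\gamma\in\Gamma$ preserves $B$ and induces a semilinear isomorphism $G/H\to G/{}^\gamma H$. This map carries eigenfunctions of weight $\lambda$ to eigenfunctions of weight ${}^\gamma\lambda$, invariant valuations to invariant valuations, and colors to colors. It preserves orders of vanishing and carries the stabilizer of a color to the stabilizer of its image. Therefore
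$$\text{the invariants of }G/{}^\gamma H\text{ are the $\gamma$-translates of those of }G/H.\tag{1}$$
By the hypothesis and (L), the subgroup ${}^\gamma H$ is conjugate to $H$. Since $B$ is $\Gamma$-stable, $\Gamma$ preserves $O$. This action is compatible with that of $B$. Its stabilizers are open because each subgroup is defined over a finite extension of $k_0$.

*Step 2: the lattice $M$ of Lemma 2 is $\Lambda$.* For $n\in N$, the double coset $BnH=BHn$ is open, so it equals $BH$. Thus
$$N=(B\cap N)H.\tag{2}$$
The open orbit in $Y$ is $B/(B\cap H)$. Hence $\mathcal X$ consists of the characters trivial on $B\cap H$, and we may take $f_\lambda(bH)=\lambda(b)^{-1}$. Right translation by $n\in B\cap N$ multiplies $f_\lambda$ by $\lambda(n)^{-1}$. By (2), these translations exhaust $A$. So $\Lambda$ consists exactly of the characters trivial on $B\cap N$, that is, $\Lambda=M$.

*Step 3: conclusion.* The group $\Gamma$ preserves $\Lambda$ by the first assertion of Lemma 2, and it preserves $\mathcal V$ by hypothesis. It therefore permutes the basis of $\Lambda$ given by (K). By Lemma 2, some $H'\in O$ is $\Gamma$-stable, and so is defined over $k_0$. ∎

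**Remark.** Any proof of Theorem 1 must use or reprove (L). Indeed, suppose that $G/H_1$ and $G/H_2$ have the same invariants. Take $k_0\subset k$ real closed, with $\Gamma=\{1,\gamma\}$, and give $G$ its split structure. Part (a) shows that ${}^\gamma H_2$ is conjugate to $H_2$. Now apply (a) to $H_1\times H_2\subset G\times G$, with the quasi-split structure $(x,y)\mapsto({}^\gamma y,{}^\gamma x)$. It shows that ${}^\gamma H_2$ is also conjugate to $H_1$.

## 4. Inner twists

**Proof of Theorem 1(b).** We may take $H=H_q$. Then $Y$ has the $G_q$-model $G_q/H_q$, with Galois action $y\mapsto{}^\gamma y$. The induced Galois action on $\operatorname{Aut}^G(Y)=A$ is that of $A_q$, and $\tilde Z$ acts on $Y$ through $\kappa$.

Let $g_\gamma\in G$ be the image of $\tilde c_\gamma$. The Galois action of $G_0$ is $\sigma_\gamma(g)=g_\gamma\,{}^\gamma g\,g_\gamma^{-1}$.

The homogeneous space $Y$ is quasi-projective. By descent, its $k_0$-structures are given by
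$$\mu_\gamma(y)=g_\gamma\, a_\gamma({}^\gamma y),\tag{3}$$
where $a:\Gamma\to\operatorname{Aut}(Y)$ is locally constant and $\gamma\mapsto g_\gamma a_\gamma$ is a cocycle in $\operatorname{Aut}(Y)$.

Such a structure is a $G_0$-model if and only if $\mu_\gamma(gy)=\sigma_\gamma(g)\mu_\gamma(y)$ for all $\gamma,g,y$. This reads
$$a_\gamma({}^\gamma g\,{}^\gamma y)={}^\gamma g\,a_\gamma({}^\gamma y),$$
which says that every $a_\gamma$ lies in $A$. The group $A$ is commutative and commutes with the action of $G$. So the cocycle condition on $g_\gamma a_\gamma$ becomes
$$\kappa(z_{\gamma,\delta})\cdot a_\gamma\cdot{}^\gamma a_\delta\cdot a_{\gamma\delta}^{-1}=1.\tag{4}$$
Equation (4) has a locally constant solution $a:\Gamma\to A$ exactly when $\kappa_*t(G_0)=1$. ∎

This completes the proof of Theorem 1.

## 5. Complements: colors and embeddings

Borovoi and Gagliardi also prescribe the Galois action on colors, and deduce a criterion for spherical embeddings. Lemma 2 gives these results too. We keep the hypothesis of Theorem 1.

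A *lift* is a continuous action of $\Gamma$ on $\mathcal D$ for which $\rho$ and $\varsigma$ are equivariant. The $G_0$-model (3) induces the lift
$$D\mapsto g_\gamma^{-1}\mu_\gamma(D)=a_\gamma({}^\gamma D).$$
This is an action by (4), since $Z(G)\subset B$ fixes every color.

Let $\bar H\subset N$ be the *spherical closure* of $H$, the kernel of the action of $N$ on $\mathcal D$. We use the following companions of (L) and (K), which again concern only the field $k$.

**(L′)** (Losev; a proof is given in [Bo, Theorem B.5].) *Every permutation of $\mathcal D$ preserving $\rho$ and $\varsigma$ is induced by an element of $A$.*

**(K′)** (Knop [Kn2, Corollaries 7.2 and 7.6]; see also [Lu, §6.1].) *The weight lattice of $G/\bar H$ has as a basis its spherical roots. These are the primitive elements of that lattice that are nonpositive on the valuation cone of $G/\bar H$ and vanish on one of its facets.*

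**Theorem 3** ([BG, §§6–7]). *Let $\alpha$ be a lift.*

*(a) Some $G_q$-model of $Y$ with a $k_0$-point induces $\alpha$.*

*(b) If $\kappa_*t(G_0)=1$, some $G_0$-model of $Y$ induces $\alpha$.*

*Proof.* (a) Assume that $H\in O$, as in Section 3. For $H'\in O$, identify the colors of $G/H'$ with their preimages in $G$. Let $O'$ be the set of pairs $(H',m)$, where $H'\in O$ and $m$ is a bijection from $\mathcal D$ to the colors of $G/H'$ preserving $\rho$ and $\varsigma$. Set
$$b(H',m)=\bigl(bH'b^{-1},\ D\mapsto m(D)b^{-1}\bigr),$$
$${}^\gamma(H',m)=\bigl({}^\gamma H',\ D\mapsto{}^\gamma(m(\alpha_\gamma^{-1}D))\bigr).$$
These are compatible actions of $B$ and $\Gamma$ on $O'$, and the stabilizers in $\Gamma$ are open. By (L′) and (2), the group $B$ acts transitively.

The stabilizer of $(H,\mathrm{id})$ is $B\cap\bar H$. So the lattice $M$ of Lemma 2 is the weight lattice of $G/\bar H$. The group ${}^\gamma\bar H$ is the spherical closure of ${}^\gamma H$, and is therefore conjugate to $\bar H$. By (1), applied to $\bar H$, the group $\Gamma$ permutes the basis given by (K′).

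Lemma 2 now gives a fixed point $b(H,\mathrm{id})$. After moving the base point of $Y$ to $bH$, this fixed point is $(H,\mathrm{id})$. That means ${}^\gamma H=H$ and ${}^\gamma D=\alpha_\gamma D$ for all $\gamma$ and $D$.

(b) Use the model from (a) as the reference model in Section 4. A solution $a$ of (4) gives a $G_0$-model, inducing the lift $\beta_\gamma=a_\gamma\alpha_\gamma$. By (a), some $G_q$-model also induces $\beta$. By Section 4 with $\tilde c=1$, that model is given by a cocycle $a':\Gamma\to A$. Thus $a'_\gamma$ and $a_\gamma$ act in the same way on $\mathcal D$. The map $\gamma\mapsto a_\gamma(a'_\gamma)^{-1}$ is another solution of (4), and its model induces $\alpha$. ∎

Now let $Y\subset X$ be a spherical embedding, that is, an equivariant open embedding into a normal irreducible $G$-variety. We use three standard facts.

* The embedding is determined by its *colored fan* $\mathcal F$. This is a set of pairs consisting of a cone in $\operatorname{Hom}(\mathcal X,\mathbb Q)$ and a subset of $\mathcal D$, with one pair for each $G$-orbit. Subfans correspond to $G$-stable open subsets [Kn1, §3]. We call a subfan *quasi-projective* if this open subset is quasi-projective.
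* If $W\subset X$ is open and affine, then $GW$ is quasi-projective [Su, Theorem 3.8].
* Suppose that a semilinear $\Gamma$-action on $X$ agrees on an open subgroup with the action given by a model over a finite extension. It defines a $k_0$-structure if $X$ is covered by $\Gamma$-stable quasi-projective open subsets. This follows by descending these subsets and gluing.

A lift, together with the $*$-action, makes $\Gamma$ act on colored cones.

**Corollary 4** ([BG, Theorem 1.19]). *The embedding $X$ has a $G_0$-model if and only if $\kappa_*t(G_0)=1$ and, for some lift, $\mathcal F$ is $\Gamma$-stable and is a union of $\Gamma$-stable quasi-projective subfans.*

*Proof.* We follow Huruguen [Hu]. Let $\mu$ be the Galois action of a $G_0$-model of $Y$, and use the lift it induces. Transporting the embedding by $\mu_\gamma$ replaces its fan by ${}^\gamma\mathcal F$. Hence $\mu$ extends to $X$ if and only if $\mathcal F$ is $\Gamma$-stable. In that case a $G$-stable open subset is $\Gamma$-stable if and only if its subfan is.

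Suppose that the conditions hold. By Theorem 3, choose $\mu$ inducing the given lift, and extend it to $X$. The open embedding of this model of $Y$ into $X$ is defined over some finite extension $k_1/k_0$. Since $Y$ is dense, the extended action agrees on $\operatorname{Gal}(k/k_1)$ with the action of this $k_1$-structure. The subfans provide the covering needed for descent. The resulting model is $G_0$-equivariant, again because $Y$ is dense.

Conversely, a $G_0$-model of $X$ restricts to one of its open orbit $Y$. So $\kappa_*t(G_0)=1$ by Theorem 1, and $\mathcal F$ is stable for the induced lift. Cover $X$ by affine open subsets $W$ defined over $k_0$. The sets $GW$ are $\Gamma$-stable and quasi-projective, and their subfans cover $\mathcal F$. ∎
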